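\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pb}{\overline\Phi}
\allowdisplaybreaks

\begin{document}

\title{Rivals as an Outside Option:\\ Pure Equilibria in Multidimensional Hotelling--Downs Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Hotelling--Downs game, producers choose locations to maximize market share and each consumer picks the nearest one. With three or more producers, the game has no pure equilibrium when tastes are normal on a line, and Eaton and Lipsey (1975) conjectured that it has none when tastes are uniform on a disc. To our knowledge, it has remained open whether normal tastes or a uniform ball admit such an equilibrium in any dimension above one. We prove that both do. For every sufficiently large number $N$ of producers and every dimension $d\ge N-1$, the vertices of a regular simplex of explicit radius form a strict Nash equilibrium under standard normal tastes. A regular simplex is also a strict equilibrium for the uniform ball once $d$ is large relative to $N$. The equilibrium is polarized: every producer stands about $\sqrt{2\log N}$ standard deviations from the median consumer. The intuition resembles a mechanism of Liu and Zhu (2026), in which an outside option absorbs poorly matched consumers and pushes producers outward. Here the rivals themselves form that outside option. The planar conjecture remains open.

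\medskip
\noindent\emph{\textbf{Keywords}}: Spatial Competition, Equilibrium Existence, Polarization, Hotelling--Downs Model
\end{abstract}

\section{Introduction}\label{sec:intro}

Media outlets, political parties and brands compete by choosing what to stand for. The basic model of this choice is due to Hotelling (1929) and Downs (1957): each competitor picks a point in a space of tastes and serves the consumers nearest to it. With two competitors and symmetric tastes, both move to the center. Most markets, however, have more than two competitors and more than one dimension of taste.

For such markets the model has a long record of making no prediction in pure strategies. Eaton and Lipsey (1975) showed that a strictly single-peaked density on the line admits no equilibrium with three or more firms. They conjectured the same for the uniform distribution on a disc, and Shaked (1975) proved nonexistence for three firms in the plane. The difficulty lies at the edge of the market. A peripheral firm can usually gain by edging toward its rivals, or by relocating next to one of them and taking the better part of its territory.

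This paper asks whether the failure persists in all dimensions for the two standard taste distributions, the normal distribution and the uniform distribution on a ball. We leave the game unchanged. There are no prices, no random utility shocks and no abstention, and a producer may deviate to any point.

The failure does not persist. With standard normal tastes, all sufficiently large $N$ and all $d\ge N-1$, there is a strict equilibrium in which the $N$ producers occupy the vertices of a regular simplex. Its radius is a ratio of two one-dimensional integrals, up to an explicit factor, and it grows with $N$. Nobody locates at the center, where the density of consumers is highest.

The mechanism resembles one in Liu and Zhu (2026). In their content market, an AI source offers the same value to every consumer. When it is good enough, it takes the consumers who are poorly matched to each producer. A producer's position then depends only on the audience it keeps, and it moves outward. Our game has no such source, but many nearly orthogonal rivals imitate one. The best of their offers has almost the same value for most consumers, measured relative to a product at the center. A producer can therefore win only consumers with a strong taste for its own direction, and it locates among them. The main work is to show that a producer cannot gain by turning toward particular rivals, in which case they would stop acting as an anonymous outside option.

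We then extend the result to the uniform distribution on a ball, which shows that the higher-dimensional analogue of the Eaton--Lipsey conjecture is false. We also cover candidates who care about winning, and normal tastes with unequal variances.

The result has two limits. It says nothing about the disc itself. It also requires $N$ to exceed an absolute constant that we do not compute, and the constant produced by our proof is very large.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets up the game and Section~\ref{sec:analysis} constructs the equilibrium. Section~\ref{sec:ext} contains the extensions and Section~\ref{sec:concl} concludes. Longer proofs are in the Appendix.

\section{Literature Review}\label{sec:lit}

The closest earlier work is Eaton and Lipsey (1975). Besides stating the conjecture for the disc, they examined rings of firms, with and without a central firm, and hexagonal patterns, and found no equilibrium. Okabe and Suzuki (1987) simulated a bounded planar market with many firms. Exact equilibria are known on the infinite plane with uniform density, where lattices leave no firm on the periphery (Okabe and Aoyagi, 1991; Knoblauch, 2002). We know of no earlier pure equilibrium with three or more producers for a normal distribution, or for a uniform ball of dimension at least two. In the one constructed here, every producer is peripheral.

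A second literature obtains existence by changing the game or the solution concept. Dasgupta and Maskin (1986) allow mixed strategies. De Palma et al.\ (1985) and Lin, Enelow and Dorussen (1999) add enough randomness to consumer choice to support equilibria at a common location. Fournier, Van der Straeten and Weibull (2020) limit how far consumers will travel, and Fournier and Francou (2022) charge firms for leaving a reference location. Cox (1987) shows how existence on the line depends on the voting rule. Our result uses none of these changes.

Third, Perego and Yuksel (2022) show that competition leads information providers to specialize, and Liu and Zhu (2026) add a type-independent outside option to that framework. Both papers have personalized prices and consumers on a circle. We take from Liu and Zhu the interpretation of a producer's position in terms of the audience that an outside option leaves to it. Since our producers maximize market share, the relevant average is over the marginal members of that audience.

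Three tools in the proofs are standard. Adding a common normal variable to simplex scores makes them independent, as in Mulgund (2026). We invert a Laplace transform on a shifted line, as in Daniels (1954). We also use the inequality of \v{S}id\'ak (1967).

\section{The Model}\label{sec:model}

\subsection{Consumers}
A unit mass of consumers has ideal points $\theta\in\R^d$. Until Section~\ref{sec:ext}, $\theta$ is standard normal. A consumer who chooses a product located at $y$ obtains utility $-|\theta-y|^2/2$. Relative to a product at the origin, its value is $\ip{y}{\theta}-|y|^2/2$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\Pb=1-\Phi$.

\subsection{Producers}
There are $N=n+1\ge3$ producers, labeled $0,\dots,n$. Each chooses a location in $\R^d$, and its payoff is the mass of consumers it serves. We assume $d\ge n$ and fix unit vectors $e_0,\dots,e_n$ with $\ip{e_i}{e_j}=-1/n$ for $i\ne j$. They sum to zero. The \emph{regular profile of radius $r>0$} places producer $j$ at $y_j=re_j$. It gives every producer the share $1/N$. It is convenient to put $\sigma=r\sqrt{N/n}$.

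\subsection{Game Sequence and Equilibrium Concept}
Producers choose their locations simultaneously. Each consumer then picks a nearest producer, with ties split equally. A profile is a \emph{strict equilibrium} if every unilateral change of location strictly lowers the mover's payoff. At a regular profile it suffices to consider producer $0$. Let $\Pi(y)$ be its share when it locates at $y$ and the others stay at $y_1,\dots,y_n$.

\section{Equilibrium Analysis}\label{sec:analysis}

We first express the rivals as a single outside option. We then find the only possible radius, and finally rule out all deviations.

\subsection{Consumer Decisions}
Let $W$ be an auxiliary standard normal variable, independent of $\theta$, and define
\[
Z_j=\frac{\ip{y_j}{\theta}}{\sigma}+\frac{W}{\sqrt N},\qquad
X=\frac{\ip{y}{\theta}}{\sigma}+\frac{W}{\sqrt N},\qquad
M=\max_{1\le j\le n}Z_j .
\]
Put
\begin{equation}\label{eq:rho}
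\rho=\Big(\frac{|y|^2}{\sigma^2}+\frac1N\Big)^{1/2},\qquad \kappa=\frac\sigma2(1-\rho^2).
\end{equation}

\begin{lemma}\label{lem:scores}
The variables $Z_0,\dots,Z_n$ are independent standard normals, and $X$ has variance $\rho^2$. If $y\notin\{y_1,\dots,y_n\}$, then $\Pi(y)=\Prob(X+\kappa>M)$. Otherwise $\Pi(y)=1/(2n)<1/N$.
\end{lemma}

\begin{proof}
The covariances follow from $|y_j|^2=\sigma^2(1-1/N)$ and $\ip{y_i}{y_j}=-\sigma^2/N$ for $i\neq j$. A consumer strictly prefers $y$ to $y_j$ exactly when $X-Z_j>(|y|^2-|y_j|^2)/(2\sigma)=-\kappa$. Ties have probability zero unless $y=y_j$. In that case producer $0$ gets half of an audience of mass $1/n$.
\end{proof}

The variable $M$ is the outside option. When $n$ is large it is close to $\sqrt{2\log n}$, with a standard deviation of order $1/\sqrt{\log n}$. It thus resembles the constant value of AI in Liu and Zhu (2026).

\subsection{Producer Strategies}
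The \emph{marginal consumers} of producer $0$ are those on the boundary of its audience, weighted by the taste density times surface measure. Define
\begin{equation}\label{eq:radius}
\mu_N=\frac{\int z\,\phi(z)^2\,\Phi(z)^{N-2}\,dz}{\int\phi(z)^2\,\Phi(z)^{N-2}\,dz},
\qquad r_N=\sqrt{\frac{N}{N-1}}\;\mu_N .
\end{equation}

\begin{lemma}\label{lem:foc}
At a regular profile, $\nabla\Pi(y_0)$ is a positive multiple of $\theta^*-y_0$, where $\theta^*$ is the mean of producer $0$'s marginal consumers. For every radius $r$, $\theta^*=r_Ne_0$.
\end{lemma}

\begin{proof}
If $y$ moves with velocity $\dot y$, the boundary with rival $j$ moves outward at $\theta$ with normal speed $\ip{\theta-y}{\dot y}/|y-y_j|$. The distances $|y_0-y_j|$ are equal, which gives the first claim. By symmetry, $\theta^*$ is a multiple of $e_0$. Conditional on a tie between producers $0$ and $j$ for first place, $Z_0$ has density proportional to $\phi^2\Phi^{N-2}$, and $W$ still has mean zero. Hence $\ip{\theta^*}{e_0}=\sigma\mu_N/r=r_N$.
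\end{proof}

From now on $r=r_N$, so $\sigma=N\mu_N/n$. The symbol $\epsilon_N$ denotes a positive number that depends only on $N$ and may change between statements. The next two lemmas treat a deviation's distance from the center and its direction.

\begin{lemma}\label{lem:ray}
For all sufficiently large $N$ and all $\lambda\in[0.4,2.1]$,
\[
\Pi(\lambda y_0)\le \frac1N-\epsilon_N(\lambda-1)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:turn}
For all sufficiently large $N$ and all $y\notin\{y_1,\dots,y_n\}$, the following hold.
\begin{enumerate}
\item If $\rho\notin[1/2,2]$, then $\Pi(y)\le n^{-3/2}$.
\item If $\rho\in[1/2,2]$ and $\bar y=|y|e_0$, then $\Pi(y)\le\Pi(\bar y)-\epsilon_N|y-\bar y|^2$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:ray} is the outside-option tradeoff. A producer near the center has little that is distinctive to offer, so it almost never beats $M$. A very distant producer suits too few consumers.

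Lemma~\ref{lem:turn} is the central step. Turning away from $e_0$ raises the sum of the correlations between $X$ and the rivals' scores. The consumers who like the deviator then tend to have better alternatives, and its share falls. The lemma also covers a move to a point arbitrarily close to a rival, which is the deviation that upsets many planar configurations.

\subsection{Equilibrium and Polarization}

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that, for every $N\ge N_0$ and every $d\ge N-1$, the regular profile of radius $r_N$ is a strict equilibrium under standard normal tastes. More precisely,
\begin{equation}\label{eq:gap}
\Pi(y)\le\frac1N-\epsilon_N\min\{1,|y-y_0|^2\}\qquad\text{for all }y\in\R^d .
\end{equation}
No regular profile of another radius is an equilibrium.
\end{theorem}

Each producer's position is the average taste of the consumers it is about to lose. The next proposition describes how far from the center these consumers are.

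\begin{proposition}\label{prop:polar}
The equilibrium radius has the following properties.
\begin{enumerate}
\item $r_N/\sqrt{2\log N}\to1$, and $r_{N+1}>r_N$ for all sufficiently large $N$.
\item The mean ideal point of producer $j$'s whole audience is $\bar r_Ne_j$, where $\bar r_N>r_N$ and $\bar r_N-r_N=O(1/\sqrt{\log N})$.
\end{enumerate}
\end{proposition}

An additional rival improves the outside option that every producer faces. It therefore acts like an improvement in AI in Liu and Zhu (2026), and it makes all producers more extreme (Point~1). Producers remain slightly more moderate than their own audiences, because marginal consumers are less committed than average ones (Point~2).

\section{Extensions}\label{sec:ext}

We vary the taste distribution and the producers' objective. Throughout, $N\ge N_0$.

\subsection{Uniform Tastes on a Ball}

\begin{theorem}\label{thm:ball}
For every $N\ge N_0$ there is $d_0(N)$ with the following property. If $d\ge d_0(N)$ and tastes are uniform on the unit ball of $\R^d$, then a regular profile inside the ball is a strict equilibrium. Its radius is asymptotic to $r_N/\sqrt d$ as $d\to\infty$.
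\end{theorem}

This is the game of Eaton and Lipsey (1975) with the disc replaced by a ball. Any proof of their conjecture must therefore use the low dimension of the disc.

\subsection{Candidates Who Care about Winning}
Suppose that each player maximizes the probability of having the largest share, with ties broken uniformly. Alternatively, suppose that each maximizes its share minus the largest rival share.

\begin{proposition}\label{prop:win}
The profiles in Theorems~\ref{thm:main} and~\ref{thm:ball} are strict equilibria under both objectives.
\end{proposition}

\begin{proof}
Before a deviation, each player wins with probability $1/N$ and has margin zero. A deviator's share is below $1/N$, so some rival's share is above $1/N$. The deviator loses for sure and has a negative margin.
\end{proof}

\subsection{Unequal Variances}

\begin{proposition}\label{prop:aniso}
Let tastes be centered normal with a positive definite covariance whose largest eigenvalue is $1$, with multiplicity at least $N-1$. Then a regular profile of radius $r_N$ in that eigenspace is a strict equilibrium.
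\end{proposition}

\begin{proof}
Write a deviation as $y'+y''$, with $y'$ in the span of the profile and $y''$ orthogonal to it. If $y''=0$, apply Theorem~\ref{thm:main}. Otherwise $\ip{y''}{\theta}$ is independent of the projection of $\theta$ on the span and has variance $\tau^2\in(0,|y''|^2]$. Consider the deviation $y'+\tau e$ in the standard normal game, where $e$ is a unit vector orthogonal to the span. It has the same joint law of inner products with $\theta$, and a weakly smaller norm. So its share is weakly larger, and by Theorem~\ref{thm:main} that share is below $1/N$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The Hotelling--Downs game with many producers has strict pure equilibria under normal tastes and in uniform balls, provided that there are enough dimensions of taste. Each producer can then claim its own direction. Its rivals jointly act as an outside option that takes everyone who lacks a strong taste for that direction. This keeps the producer far from the center and makes imitation of a rival unprofitable.

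We have not determined the smallest $N$ or $d$ for which an equilibrium exists, and we do not claim that all equilibria are regular. The conjecture of Eaton and Lipsey for the disc is still open.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Cox, G. W. (1987). Electoral equilibrium under alternative voting institutions. \emph{American Journal of Political Science} 31, 82--108.
\item Daniels, H. E. (1954). Saddlepoint approximations in statistics. \emph{Annals of Mathematical Statistics} 25, 631--650.
\item Dasgupta, P. and E. Maskin (1986). The existence of equilibrium in discontinuous economic games, II: Applications. \emph{Review of Economic Studies} 53, 27--41.
\item de Palma, A., V. Ginsburgh, Y. Y. Papageorgiou and J.-F. Thisse (1985). The principle of minimum differentiation holds under sufficient heterogeneity. \emph{Econometrica} 53, 767--781.
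\item Downs, A. (1957). \emph{An Economic Theory of Democracy}. Harper.
\item Eaton, B. C. and R. G. Lipsey (1975). The principle of minimum differentiation reconsidered: Some new developments in the theory of spatial competition. \emph{Review of Economic Studies} 42, 27--49.
\item Fournier, G. and A. Francou (2022). Location games with references. arXiv:2207.14044.
\item Fournier, G., K. Van der Straeten and J. Weibull (2020). Spatial competition with unit-demand functions. arXiv:2001.11422.
\item Hotelling, H. (1929). Stability in competition. \emph{Economic Journal} 39, 41--57.
\item Knoblauch, V. (2002). An easy proof that a square lattice is an equilibrium for spatial competition in the plane. \emph{Journal of Urban Economics} 51, 46--53.
\item Lin, T.-M., J. M. Enelow and H. Dorussen (1999). Equilibrium in multicandidate probabilistic spatial voting. \emph{Public Choice} 98, 59--82.
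\item Liu, C. and Y. Zhu (2026). AI information synthesis and content polarization. arXiv preprint, October 2026.
\item Mulgund, A. (2026). Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture. arXiv:2607.14087.
\item Okabe, A. and M. Aoyagi (1991). Existence of equilibrium configurations of competitive firms on an infinite two-dimensional space. \emph{Journal of Urban Economics} 29, 349--370.
\item Okabe, A. and A. Suzuki (1987). Stability of spatial competition for a large number of firms on a bounded two-dimensional space. \emph{Environment and Planning A} 19, 1067--1082.
\item Perego, J. and S. Yuksel (2022). Media competition and social disagreement. \emph{Econometrica} 90, 223--265.
\item Shaked, A. (1975). Non-existence of equilibrium for the two-dimensional three-firms location problem. \emph{Review of Economic Studies} 42, 51--56.
\item \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{Journal of the American Statistical Association} 62, 626--633.
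\end{list}

\newpage
\appendix
\setcounter{lemma}{0}\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}{\Large Appendix}\end{center}

Fix $\delta=10^{-3}$ and take $n$ large. The letters $c,C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$. Until the proof of Theorem~\ref{thm:ball}, all estimates are uniform in $d$ and in every variable other than $n$. Let $\ell$ solve $n\Pb(\ell)=1$. Then $\ell\sim\sqrt{2\log n}$ and $n\phi(\ell)\sim\ell$.

\begin{lemma}\label{lem:conc}
Fix $A\ge1$. Let $z$ have density proportional to $\Phi(z)^ke^{-V(z)}$, where $k\in\{n-1,n\}$ and $V$ is a convex quadratic with $V''\le A$ and $\ell\le V'(\ell)\le A\ell$. For large $n$, the density $f$ of $p=\ell(z-\ell)$ satisfies $f(p)\le Ce^{-|p|/2}$ on $\R$ and $f\ge c$ on $[-1,1]$. Here the constants may depend on $A$.
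\end{lemma}

\begin{proof}
The density $f$ is log-concave. Uniformly on bounded sets of $p$,
\[
(\log f)'(p)=\frac{k\phi(z)}{\ell\,\Phi(z)}-\frac{V'(z)}{\ell}=e^{-p}-\frac{V'(\ell)}{\ell}+o(1).
\]
Put $p_0=\log(A+2)>1$. The derivative is at least $1$ at $-p_0$, at most $-1/2$ at $p_0$, and bounded in between. Concavity and $\int f=1$ give both bounds.
\end{proof}

Taking $V=z^2$ gives $\mu_N=\ell+O(1/\ell)$, and hence $\sigma=\ell+O(1/\ell)$. It follows that, for $|p|\le2$ and fixed $k>0$,
\begin{equation}\label{eq:scale}
n\Pb(\sigma+p/\sigma)\asymp1,\qquad \phi(k\sigma)=n^{-k^2+o(1)},\qquad \Pb(k\sigma)=n^{-k^2+o(1)} .
\end{equation}
In particular,
\begin{equation}\label{eq:tails}
\Prob\big(M\le(1-\delta)\sigma\big)\le e^{-n^{\delta}},\qquad \Prob(M\ge4\sigma)\le n^{-14}.
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:ray}:}
Let $y=\lambda y_0$ and $\bar Z=n^{-1}\sum_{j\ge1}Z_j$. Then
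\[
X-\bar Z=(\lambda+1/n)\ip{y_0}{\theta}/\sigma .
\]
This variable is independent of the differences $Z_j-Z_k$ for $j,k\ge1$, and so of $M-\bar Z$. Its variance is $v^2+1/n$, where
\[
v^2=\frac{n\lambda^2+2\lambda-1}{N}.
\]
Let $G$ be a standard normal independent of $Z_1,\dots,Z_n$. Then $vG-\bar Z$ has the same variance and is also independent of $M-\bar Z$. By Lemma~\ref{lem:scores},
\[
\Pi(\lambda y_0)=\Prob(vG+\kappa>M)=\E\,\Pb\Big(\frac{M-\kappa}{v}\Big),\qquad \kappa=\frac{\sigma n}{2N}(1-\lambda^2).
\]

Let $m(\lambda)$ be the mean of the law $\nu_\lambda$ with density proportional to $\Phi(z)^{n-1}\phi(z)\phi((z-\kappa)/v)$. Differentiation gives
\begin{equation}\label{eq:raydiff}
\frac{d}{d\lambda}\Pi(\lambda y_0)=\frac{v'}{v^2}\;\E\,\phi\Big(\frac{M-\kappa}{v}\Big)\,\big[m(\lambda)-\sigma H(\lambda)\big],
\end{equation}
where $v'=(n\lambda+1)/(Nv)>0$ and
\[
H(\lambda)=\frac{n(1-\lambda^2)}{2N}+\frac{n\lambda v^2}{n\lambda+1}.
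\]
At $\lambda=1$ we have $v=1$, $\kappa=0$, $m=\mu_N$ and $H=n/N$, so the bracket vanishes. On $[0.4,2.1]$ we have $H'(\lambda)=\lambda+O(1/n)$.

On this interval $v\asymp1$ and $-2\sigma\le\kappa\le\sigma/2$. Lemma~\ref{lem:conc} therefore applies to $\nu_\lambda$ with an absolute constant $A$. Moreover,
\[
m'(\lambda)=-\operatorname{Cov}_{\nu_\lambda}\Big(z,\ \frac{\partial}{\partial\lambda}\frac{(z-\kappa)^2}{2v^2}\Big).
\]
The second argument is a quadratic in $z-\ell$, with quadratic coefficient $O(1)$ and linear coefficient $O(\sigma)$. Lemma~\ref{lem:conc} gives $m'=O(\sigma^{-3}+\sigma\cdot\sigma^{-2})=o(1)$. Thus the bracket in \eqref{eq:raydiff} has derivative at most $-\sigma/3$. Its prefactor is continuous and positive on the interval. Integrating from $\lambda=1$, where $\Pi=1/N$, proves the lemma.

\subsection*{Proof of Lemma~\ref{lem:turn}:}

\paragraph{Step 1: Extreme distances.}
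If $X+\kappa>M>(1-\delta)\sigma$, then
\[
\frac X\rho>\sigma\Big(\frac{1/2-\delta}{\rho}+\frac\rho2\Big).
\]
For $\rho\notin[1/2,2]$ the right side is at least $1.24\,\sigma$. Since $1.24^2>3/2$, Part~1 follows from \eqref{eq:scale} and \eqref{eq:tails}. From now on fix $\rho\in[1/2,2]$, and with it $\kappa$.

\paragraph{Step 2: Reduction to correlations.}
For $a\in\R^n$ with $|a|\le1$, let $\xi$ be a standard normal variable that is jointly normal with $Z=(Z_1,\dots,Z_n)$ and has $\operatorname{Cov}(\xi,Z_j)=a_j$. Define
\[
F(a)=\Prob(\rho\xi+\kappa>M).
\]
By Lemma~\ref{lem:scores}, $\Pi(y)=F(a)$ for $a_j=(\ip{y}{y_j}/\sigma^2+1/N)/\rho$. The point $\bar y$ has the same $\rho$, and its correlation vector is $\alpha\one$ with $|\alpha|\le2/n$.

Put $u=a-\alpha\one$ and $S=\sum_ju_j$. Since $\sum_{j\ge1}y_j=-y_0$,
\begin{equation}\label{eq:S}
S=\frac{\ip{\bar y-y}{y_0}}{\sigma^2\rho}=\frac{r\,|y-\bar y|^2}{2|y|\sigma^2\rho}.
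\end{equation}
Because $|y|\le\sigma\rho$ and $r\le\sigma$, we have $0\le S\le2$. Bessel's inequality for the orthonormal variables $Z_j$ gives
\[
|u|^2\le\frac{|y-\bar y|^2}{\sigma^2\rho^2}\le\frac{2\sigma}{r}S\le3S .
\]

Let $u_\perp$ be the component of $u$ orthogonal to $\one$. Call $a=\alpha\one+u$ \emph{admissible} if
\[
|a|\le1,\qquad 0\le S\le2,\qquad |u_\perp|^2\le3S .
\]
Every admissible vector satisfies $|u|^2\le4S$. By \eqref{eq:S}, it suffices to prove that
\begin{equation}\label{eq:goal}
F(a)\le F(\alpha\one)-\tfrac12n^{-3}S\qquad\text{for all admissible }a .
\end{equation}

\paragraph{Step 3: Conditioning on the deviator's score.}
For real $x$ put $t=\rho x+\kappa$ and $\psi_a(x)=\Prob(M<t\mid\xi=x)$. Let $I$ be the interval of $x$ on which $(1-\delta)\sigma\le t\le4\sigma$. By \eqref{eq:tails},
\begin{equation}\label{eq:window}
F(a)-F(\alpha\one)=\int_I\phi(x)\big[\psi_a(x)-\psi_{\alpha\one}(x)\big]\,dx+O(n^{-14}).
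\end{equation}
On $I$ we have $x=(t-\sigma/2)/\rho+\sigma\rho/2\in[\sigma/2,8\sigma]$.

A single rival with correlation $h$ exceeds $t$ with conditional probability
\[
g(h)=\Pb(q(h)),\qquad q(h)=\frac{t-hx}{\sqrt{1-h^2}} .
\]
For $|h|\le2\delta$ we have $q\ge\sigma/2$, $q'=(ht-x)(1-h^2)^{-3/2}\le-\sigma/4$ and $q''=O(\sigma)$. Hence $g''=\phi(q)(qq'^2-q'')>0$ on this range. Since $q(\alpha)=t+O(\sigma/n)$,
\begin{equation}\label{eq:g}
g(\alpha)\asymp\Pb(t),\qquad g'(\alpha)\asymp\sigma^2\,\Pb(t).
\end{equation}

Let $L=\{j:|u_j|\le\delta\}$. Then $|a_j|\le2\delta$ for $j\in L$, and at most $8/\delta^2$ indices lie outside $L$. Define
\[
\psi^L(x)=\Prob(Z_j<t\text{ for all }j\in L\mid\xi=x),\qquad
D(x)=\sum_{j\in L}g(a_j)-n\,g(\alpha).
\]
We claim that, uniformly for $x\in I$,
\begin{equation}\label{eq:key}
\psi^L(x)-\psi_{\alpha\one}(x)=-\Phi(t)^n\big[D(x)+O(n^{-1.8}S)\big]+O(n^{-14}).
\end{equation}

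Fix $x$, and hence $t$. For real $z$, a Gaussian change of measure gives
\[
\E\big[e^{z\xi};\,Z_j<t\text{ for all }j\in L\big]=e^{z^2/2}\prod_{j\in L}\Phi(t-za_j).
\]
Both sides are entire in $z$. Inversion along the line $z=x+is$ yields
\begin{equation}\label{eq:inv}
\psi^L(x)=\int_\R\phi(s)\prod_{j\in L}\Phi(t-za_j)\,ds .
\end{equation}
This is justified by the integrability shown next, together with the continuity of the conditional probability in the conditioning value. The same formula holds for $\psi_{\alpha\one}$, with $n$ equal factors. With one factor, it gives $\int\phi(s)\Pb(t-zh)\,ds=g(h)$ for $|h|\le 2\delta$.

\emph{Large $|s|$.} Put $t_j=t-xa_j\ge(1-17\delta)\sigma$ and $\beta^2=1-\sum_{j\in L}a_j^2$. The modulus of the integrand in \eqref{eq:inv} is at most
\[
e^{-\beta^2s^2/2}\prod_{j\in L}\chi_j(sa_j),\qquad
\chi_j(v)=\Big|\int_{-\infty}^{t_j}e^{ivw}\phi(w)\,dw\Big| .
\]
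For $|v|\le1$,
\[
\chi_j(v)\le1-\int_{-1}^1(1-\cos vw)\phi(w)\,dw\le e^{-v^2/20}.
\]
For $|v|\ge1$, integration by parts on $[t_j,\infty)$ gives
\[
\chi_j(v)\le e^{-v^2/2}+\frac{2\phi(t_j)}{|v|}\le\frac23e^{-v^2/20}+\frac13\,n^{-1/2}(1+v^2)^{-1/2}.
\]
In both cases $\chi_j(v)\le e^{-\omega(v^2)}$, where
\[
\omega(p)=\min\Big\{\frac p{20},\ \frac12\log\big(n(1+p)\big)\Big\}.
\]
This function is concave and $\omega(0)=0$. Thus $\omega(a_j^2s^2)\ge a_j^2\,\omega(4\delta^2s^2)/(4\delta^2)$ for $j\in L$. Also $\beta^2s^2/2\ge\beta^2\omega(4\delta^2s^2)/(4\delta^2)$. The modulus of the integrand is therefore at most
\[
\exp\Big(-\frac{\omega(4\delta^2s^2)}{4\delta^2}\Big)\le e^{-s^2/20}+\big(n(1+4\delta^2s^2)\big)^{-1/(8\delta^2)} .
\]
This bound is integrable, and its integral over $|s|>13\sigma$ is $O(n^{-14})$.

\emph{Small $|s|$.} Let $|s|\le13\sigma$ and $|h|\le2\delta$. Then $w=t-zh$ has real part at least $(1-17\delta)\sigma$, and $|\operatorname{Im}w|\le26\delta\sigma$. We have
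\[
|\phi(w)|=e^{(\operatorname{Im}w)^2/2}\phi(\operatorname{Re}w),\qquad
|\Pb(w)|\le e^{(\operatorname{Im}w)^2/2}\,\Pb(\operatorname{Re}w).
\]
Since $(1-17\delta)^2-(26\delta)^2>0.96$, the function $h\mapsto\Pb(t-zh)$ and its first two derivatives are $O(n^{-0.9})$.

Put $\varepsilon=\Pb(t-z\alpha)$. Put $\varepsilon_j=\Pb(t-za_j)$ for $j\in L$, and $\varepsilon_j=0$ otherwise. With $\gamma=z\phi(t-z\alpha)=O(n^{-0.9})$, every index $j$ satisfies
\[
\varepsilon_j-\varepsilon=\gamma u_j+O(n^{-0.9}u_j^2).
\]
For $j\in L$ this is Taylor's formula. For $j\notin L$ it holds because $\delta<|u_j|<3$. Since $|u|^2\le4S$, we obtain
\[
\sum_j(\varepsilon_j-\varepsilon)=O(n^{-0.9}S),\qquad
\sum_j|\varepsilon_j-\varepsilon|^2=O(n^{-1.8}S).
\]
Also $\varepsilon=\Pb(t)+O(n^{-1.9})$, so both $(1-\varepsilon)^n$ and $(1-\varepsilon)^{n-1}$ equal $\Phi(t)^n(1+O(n^{-0.9}))$. Expand the logarithm of the ratio of the two products below and use $S\le2$. This gives
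\[
\prod_{j=1}^n(1-\varepsilon_j)-(1-\varepsilon)^n=-\Phi(t)^n\Big[\sum_j(\varepsilon_j-\varepsilon)+O(n^{-1.8}S)\Big].
\]
Integrate against $\phi(s)$ over $|s|\le13\sigma$. For all $s$ we have $\phi(s)|\Pb(t-zh)|\le e^{-s^2/4}$. Hence the sum in brackets integrates to $D(x)+O(n^{-14})$. Together with the bound for large $|s|$, this proves \eqref{eq:key}.

\paragraph{Step 4: The loss, up to an additive error.}
We next prove that
\begin{equation}\label{eq:approx}
F(a)\le F(\alpha\one)-n^{-3}S+n^{-12}\qquad\text{for all admissible }a .
\end{equation}
Let $x_0=\sigma(\rho+1/\rho)/2\in[\sigma,1.25\sigma]$ be the point at which $t=\sigma$. Put $B=\phi(x_0)/\sigma$, so that $B\ge n^{-1.6}$. Write $t=\sigma+p/\sigma$, so that $x=x_0+p/(\rho\sigma)$. Then
\[
\phi(x)\le\phi(x_0)e^{-kp},\qquad k=\frac{1+\rho^{-2}}2\in\Big[\frac58,\frac52\Big].
\]
For $x\in I$ with $p\le0$, monotonicity of $\Pb/\phi$ gives
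\[
n\Pb(t)\ge n\Pb(\sigma)e^{(\sigma^2-t^2)/2}\ge ce^{|p|/2}.
\]
It follows that $\int_I\phi(x)e^{-n\Pb(t)/2}dx\le CB$. On $|p|\le1$ we have $\phi(x)\asymp\phi(x_0)$, $\Phi(t)^n\asymp1$ and $\Pb(t)\asymp1/n$. Using \eqref{eq:g} and $\Phi(t)^n\le e^{-n\Pb(t)}$, we conclude that
\begin{equation}\label{eq:ints}
\int_I\phi(x)\Phi(t)^n\,dx\le CB,\qquad
\int_I\phi(x)\Phi(t)^n g'(\alpha)\,dx\asymp\frac{\sigma^2B}{n}.
\end{equation}

For $j\in L$, convexity gives $g(a_j)-g(\alpha)\ge g'(\alpha)u_j$. If $u_j<-\delta$, then $-g(\alpha)\ge g'(\alpha)u_j$ by \eqref{eq:g}. There are now two cases.

\emph{Case 1: $u_j\le\delta$ for all $j$.} Summing these inequalities gives $D\ge g'(\alpha)S$. Since $\psi_a\le\psi^L$, equations \eqref{eq:window}, \eqref{eq:key} and \eqref{eq:ints} give
\[
F(a)-F(\alpha\one)\le-\Big(\frac{c\sigma^2}{n}-Cn^{-1.8}\Big)BS+O(n^{-14}).
\]
This implies \eqref{eq:approx}.

\emph{Case 2: some $u_j>\delta$, say $j=1$.} The number of such indices is bounded, so $D\ge-Cg'(\alpha)$. Moreover,
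\[
\psi_a(x)\le\psi^L(x)-R(x),\qquad
R(x)=\Prob\big(Z_1\ge t,\ Z_j<t\text{ for all }j\in L\mid\xi=x\big).
\]
Hence
\begin{equation}\label{eq:case2}
F(a)-F(\alpha\one)\le\frac{C\sigma^2B}{n}-\int_I\phi(x)R(x)\,dx+O(n^{-14}).
\end{equation}

Let $J\subset I$ be given by $0\le p\le1$ if $\rho\le1$, and by $-1\le p\le0$ if $\rho>1$. On $J$,
\[
x-t=\frac{1-\rho}{\rho}\Big(t-\frac{\sigma(1+\rho)}2\Big)\ge0,\qquad x+t\le3\sigma .
\]
We show that $R\ge cn^{-1+\delta/3}$ on $J$. If $a_1=1$, then $Z_1=x\ge t$ and the other scores are independent of $\xi$. In that case $R\ge\Phi(t)^n\ge c$.

Otherwise $\delta/2\le a_1<1$. Put $\beta_1=\sqrt{1-a_1^2}$ and $G=(Z_1-a_1\xi)/\beta_1$, a standard normal independent of $\xi$. Let
\[
\tau=t\sqrt{\frac{1-a_1}{1+a_1}}\le t\beta_1 .
\]
Because $x\ge t$, the event $\tau\le G\le\tau+1$ implies $Z_1\ge t$. Since $\tau^2\le(1-\delta/2)t^2$, this event has probability at least $\phi(\tau+1)\ge n^{-1+\delta/3}$.

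Condition also on a value of $G$ in this range. The scores $Z_j$, $j\in L$, are then jointly normal, with variances at most $1$ and means
\[
m_j=a_j\Big(x-\frac{a_1G}{\beta_1}\Big),\qquad |m_j|\le3\sigma|a_j|+\frac{|a_j|}{\beta_1}.
\]
We have $\sum_{j\ne1}a_j^2\le\beta_1^2$. Therefore $|m_j|\le6\delta\sigma+1$ and $\sum_{j\in L}m_j^2\le16\sigma^2$. At most $16\sigma^4$ of the means exceed $1/\sigma$ in absolute value. Each term $\Pb(t-|m_j|)$ is at most $n^{-0.9}$, and
\[
\sum_{j\in L}\Pb(t-|m_j|)\le n\Pb(t-1/\sigma)+16\sigma^4n^{-0.9}\le C .
\]
\v{S}id\'ak's inequality states that every centered normal vector $U$ satisfies
\[
\Prob(|U_j|\le s_j\text{ for all }j)\ge\prod_j\Prob(|U_j|\le s_j).
\]
It shows that all scores in $L$ are below $t$ with conditional probability at least
\[
\prod_{j\in L}\big(1-2\Pb(t-|m_j|)\big)\ge c .
\]
This proves the bound on $R$.

It follows that $\int_J\phi R\ge cBn^{-1+\delta/3}$. This dominates the first term on the right of \eqref{eq:case2}. As $S\le2$ and $B\ge n^{-1.6}$, \eqref{eq:approx} follows in this case too.

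\paragraph{Step 5: Removing the additive error.}
Put $S_0=n^{-8}$. If $S\ge S_0$, then \eqref{eq:approx} implies \eqref{eq:goal}. If $S=0$, then $u=0$. Suppose that $0<S<S_0$.

For $|a|\le1/2$ we have
\[
F(a)=\E\,\Pb(Q),\qquad Q=\frac{(M-\kappa)/\rho-\ip aZ}{\sqrt{1-|a|^2}} .
\]
The first three derivatives of $Q$ along a unit vector $e$ are bounded by $C(|Q|+|\ip eZ|)$. The product of $\phi$ with any polynomial is bounded. Hence the first three directional derivatives of $F$ are bounded by an absolute constant.

The function $F$ is also invariant under permutations of the coordinates. Its Taylor expansion at $\alpha\one$ therefore takes the form
\[
F(\alpha\one+u)-F(\alpha\one)=A_1S+A_2|u_\perp|^2+O(S^{3/2})
\]
for admissible vectors with $S\le S_0$, where $A_1$ and $A_2$ do not depend on $u$.

The vector $a'=\alpha\one+\sqrt{S_0/S}\,u_\perp+(S_0/n)\one$ is admissible. Its value of $S$ is $S_0$, and it has the same ratio $|u_\perp|^2/S$ as $a$. Applying \eqref{eq:approx} to $a'$ gives
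\[
\frac{F(a)-F(\alpha\one)}{S}=\frac{F(a')-F(\alpha\one)}{S_0}+O(S_0^{1/2})\le-n^{-3}+O(n^{-4}).
\]
This proves \eqref{eq:goal} and the lemma.

\subsection*{Proof of Theorem~\ref{thm:main}:}
If $y$ is a rival's location, Lemma~\ref{lem:scores} bounds $\Pi(y)$ away from $1/N$. Part~1 of Lemma~\ref{lem:turn} does the same when $\rho\notin[1/2,2]$. In the remaining case, \eqref{eq:rho} gives $\bar y=\lambda y_0$ with $\lambda\in[0.4,2.1]$. Lemmas~\ref{lem:ray} and~\ref{lem:turn} then give
\[
\Pi(y)\le\frac1N-\epsilon_N\big(|y-\bar y|^2+|\bar y-y_0|^2\big).
\]
The sum in parentheses is at least $|y-y_0|^2/2$, which proves \eqref{eq:gap}. At any other radius, Lemma~\ref{lem:foc} gives $\nabla\Pi(y_0)\neq0$.

\subsection*{Proof of Proposition~\ref{prop:polar}:}
The asymptotic formula follows from $\mu_N=\ell+O(1/\ell)$. Let $z,z'$ be independent, each with density proportional to $\phi^2\Phi^{N-2}$. Then
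\[
\mu_{N+1}-\mu_N=\frac{\operatorname{Cov}(z,\Phi(z))}{\E\,\Phi(z)}\ge\frac12\,\E\big[(z-z')(\Phi(z)-\Phi(z'))\big].
\]
The integrand is nonnegative. On $|z-\ell|\le1/\ell$ we have $\phi(z)\ge c\ell/n$, so Lemma~\ref{lem:conc} bounds the right side below by $c/(n\ell)$. The factor $\sqrt{N/(N-1)}$ falls by only $O(n^{-2})$, and $\mu_N=O(\ell)$. This proves Point~1.

The calculation in Lemma~\ref{lem:foc}, applied to the whole audience, gives
\[
\bar r_N=\sqrt{N/n}\;\E\max_{0\le j\le n}Z_j .
\]
This maximum has density proportional to $\phi\Phi^{N-1}$. The ratio of that density to $\phi^2\Phi^{N-2}$ is $\Phi/\phi$, which is strictly increasing. So the mean of the maximum exceeds $\mu_N$. By Lemma~\ref{lem:conc}, both means are $\ell+O(1/\ell)$, which proves Point~2.

\subsection*{Proof of Theorem~\ref{thm:ball}:}
Fix $N\ge N_0$ and let $d\to\infty$. The game is invariant under scaling. We keep the regular profile of radius $r_N$ and choose the radius $R$ of the ball.

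Any deviation can be rotated, with the profile held fixed, into a fixed space $\R^N$ consisting of the span of the profile and one further direction. Shares then depend only on the marginal density of tastes on $\R^N$. This density is proportional to
\[
(1-|x|^2/R^2)_+^{(d-N)/2}.
\]
Suppose that $R^2/d\to1$. Then the density and its derivatives up to order two converge pointwise to those of the standard normal density. For large $d$ they are dominated by $C_N(1+|x|^2)e^{-|x|^2/4}$.

At the regular profile, audiences are cones. The mean of producer $0$'s marginal consumers is therefore $Rk_de_0$, for a number $k_d$ that does not depend on $R$. Dominated convergence and Lemma~\ref{lem:foc} give $\sqrt d\,k_d\to r_N$. Choose $R=r_N/k_d$, so that $R^2/d\to1$. Let $f_d$ be the resulting marginal density and $\Pi_d$ the share function. The gradient formula in the proof of Lemma~\ref{lem:foc} also applies to $f_d$. It gives $\nabla\Pi_d(y_0)=0$, and symmetry gives $\Pi_d(y_0)=1/N$.

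For $y$ near $y_0$, the audience is an intersection of $n$ half-spaces with linearly independent normals. It is thus the image of $\R_+^n\times\R$ under an invertible affine map that depends smoothly on $y$. Change variables by this map and apply dominated convergence. This shows that $\Pi_d\to\Pi$ together with two derivatives, uniformly near $y_0$.

By \eqref{eq:gap}, the Hessian of $\Pi$ at $y_0$ is negative definite. Hence there is $\eta\in(0,1)$ such that $\Pi_d$ is strictly concave on $\{|y-y_0|\le\eta\}$ for all large $d$. On this set, $y_0$ is its unique maximizer.

Outside this set, \eqref{eq:gap} gives $\Pi(y)\le1/N-\epsilon_N\eta^2$. For every $y$, the difference $|\Pi_d(y)-\Pi(y)|$ is at most the $L^1$ distance between $f_d$ and the standard normal density, which tends to zero. So $\Pi_d(y)<1/N$ there as well, for all large $d$. Dividing all locations by $R$ proves the theorem.

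\end{document}
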